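\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\it Remark}

\newcommand{\con}{\operatorname{const.}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bb}{\mathscr{B}}
\newcommand{\mm}{\mathscr{M}}
\newcommand{\ff}{\mathscr{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title{On Margulis cusps of hyperbolic $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
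We classify the Margulis cusps of hyperbolic manifolds up to bi-Lipschitz equivalence, in every dimension and rank. For the cusp of a screw translation, the complete invariant is the topological conjugacy class of the rotational part. It follows that the bi-Lipschitz rigidity found by Erlandsson and Zakeri in dimension $4$ holds for all rank one cusps exactly up to dimension $7$, and for the irrational ones exactly up to dimension $9$. We also determine the optimal exponent and constant for the growth of the boundary of the Margulis region, and show that polynomial lower bounds on this growth are equivalent to Diophantine conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a discrete group of isometries acting freely on the hyperbolic space $\HH^n$, $n\geq4$, and let $\Gamma$ be the stabilizer of a parabolic fixed point, which we place at $\infty$ in the upper half-space model. Fix $\ve>0$ below the Margulis constant. The points which some non-identity element of $\Gamma$ displaces by less than $\ve$ make up the {\bit Margulis region} $T_\Gamma$. Its quotient $C_\Gamma=T_\Gamma/\Gamma$, the {\bit Margulis cusp}, is a component of the thin part of the ambient manifold. Since the work of Apanasov \cite{Ap} and Ohtake \cite{Oh} it has been known that horoballs cannot always serve as cusp neighborhoods in these dimensions, and $T_\Gamma$ is the natural substitute. This paper is concerned with the size of $T_\Gamma$, and with how much of $\Gamma$ can be read from $C_\Gamma$. Neither the groups nor the maps we consider are required to preserve orientation.

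In suitable coordinates $(v,z,t)\in\RR^m\times\RR^d\times(0,\infty)$, with $m+d=n-1$, the elements of $\Gamma$ take the form
\begin{equation}\label{nf}
\gamma:(v,z,t)\mapsto(A_\gamma v,\bar\gamma(z),t),
\end{equation}
where the $\bar\gamma$ form a crystallographic group. We call $d$ the {\bit rank} and the representation $A:\Gamma\to\mathrm O(m)$ the {\bit rotational part} of $\Gamma$. Up to scale, a group of rank one is generated by a {\bit screw translation}
$$
g_A:(v,z,t)\mapsto(Av,z+1,t),\qquad A\in\mathrm O(n-2).
$$
We denote its cusp by $C_A$, and call it {\bit irrational} if $A$ has infinite order. In all cases $T_\Gamma$ is the region above the graph of a {\bit boundary function} $t=\bb_\Gamma(v,z)$, whose growth we measure by
$$
\mm_\Gamma(r)=\sup\{\bb_\Gamma(v,z):|v|\leq r,\ z\in\RR^d\}.
$$

Earlier work deals mostly with $n=4$, where $A$ is a plane rotation by an irrational angle $\alpha\in\RR/\ZZ$. Following Susskind \cite{Su} and Erlandsson \cite{E}, Erlandsson and Zakeri \cite[Theorem A]{EZ1} used continued fractions to prove that $\mm_\Gamma(r)\leq\con\sqrt r$ for large $r$, and that $\mm_\Gamma(r)\geq\con r^{1/(2\nu-2)}$ if $\alpha$ is Diophantine of exponent $\nu$. The same function had been studied by Minerbe \cite[\S1.1]{Mi} as the injectivity radius of a flat $3$-manifold. He obtained the upper bound with a better constant, and his lower bound for algebraic angles rests on an argument that gives the exponent $1/\nu$. In arbitrary dimension, the estimate $\mm_\Gamma(r)=o(r)$ for screw translations is proved in \cite{EZ2}.

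Set $k=\lfloor m/2\rfloor$. After passing to a subgroup of finite index and rescaling, $\Gamma$ becomes the group $\Gamma_\alpha$ of all maps
$$
(v_1,\dots,v_k,v_*,z,t)\mapsto(e^{2\pi i\alpha_1\lambda}v_1,\dots,e^{2\pi i\alpha_k\lambda}v_k,v_*,z+\lambda,t)\qquad(\lambda\in\Lambda).
$$
Here $v_j\in\CC$, $v_*\in\RR^{m-2k}$, $\Lambda\subset\RR^d$ is a lattice of covolume $1$, and $\alpha$ is a real $k\times d$ matrix with rows $\alpha_j$. Let $\|\cdot\|$ denote the distance to the nearest integer vector, $\eta_N$ the Hermite constant of $\RR^N$, and $c(\ve)=1/(2\sinh(\ve/2))$. In \S\ref{sec:aa} we use the geometry of numbers to prove the following

\begin{thmA}
Every group $\Gamma$ as above satisfies $\mm_\Gamma(r)\leq\con r^{k/(k+d)}$ for large $r$. For $k\geq1$ and any given $\Lambda$, the groups $\Gamma_\alpha$ have the following properties:
\begin{enumerate}
\item[(i)] For every $\alpha$,
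$$
\limsup_{r\to\infty}\frac{\mm_{\Gamma_\alpha}(r)}{r^{k/(k+d)}}\leq c(\ve)\sqrt{\eta_{k+d}}\,\Big(\frac{2\pi}{\sqrt k}\Big)^{k/(k+d)},
$$
with equality for Lebesgue almost every $\alpha$.
\item[(ii)] Given $\nu>1$, we have $\mm_{\Gamma_\alpha}(r)\geq\con r^{1/\nu}$ for large $r$ if and only if $\|\alpha\lambda\|\geq\con|\lambda|^{1-\nu}$ for all non-zero $\lambda\in\Lambda$.
\end{enumerate}
\end{thmA}

\noindent
For $n=4$ and the value of $\ve$ used in \cite{EZ1}, the optimal constant in (i) is $43.96\ldots$, where \cite{EZ1} gives $1000$ and \cite{Mi} gives about $104$.

Our main concern is rigidity. Theorem B of \cite{EZ1} says that a bi-Lipschitz embedding between two irrational cusps of dimension $4$ forces their rotation angles to agree (up to sign, since reflections are allowed here). It extends work of Kim \cite{Ki} on quasiconformal conjugacy of screw translations in $\HH^4$. In \S\ref{sec:geo} we solve the classification problem in general:

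\begin{thmB}
Let $\Gamma,\Gamma'$ be parabolic groups in $\HH^n$ with rotational parts $A,A'$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] There is a bi-Lipschitz embedding $C_\Gamma\hookrightarrow C_{\Gamma'}$.
\item[(ii)] There is a bi-Lipschitz homeomorphism $C_\Gamma\to C_{\Gamma'}$.
\item[(iii)] $\Gamma$ and $\Gamma'$ are quasiconformally conjugate on $\partial\HH^n$.
\item[(iv)] For some isomorphism $\psi:\Gamma\to\Gamma'$, the representations $A$ and $A'\circ\psi$ are bi-Lipschitz conjugate.
\end{enumerate}
If $\Gamma$ is abelian, they are also equivalent to:
\begin{enumerate}
\item[(v)] For some isomorphism $\psi:\Gamma\to\Gamma'$, the representations $A$ and $A'\circ\psi$ are topologically conjugate.
\end{enumerate}
In particular, the rank one cusps $C_A$ and $C_{A'}$ are bi-Lipschitz homeomorphic if and only if the matrices $A$ and $A'$ are topologically conjugate on $\RR^{n-2}$.
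\end{thmB}

\noindent
Topological conjugacy of orthogonal matrices is well understood. Kuiper and Robbin \cite{KR} reduced it to matrices of finite order, Cappell and Shaneson \cite{CS1} discovered that it is weaker than linear conjugacy, and Hambleton and Pedersen \cite{HP} described it in terms of Reidemeister torsion. Through Theorem B, this theory tells us in which dimensions cusps are rigid:

\begin{thmC}
Suppose there is a bi-Lipschitz embedding $C_A\hookrightarrow C_{A'}$ between rank one cusps of dimension $n$. Then the two cusps are isometric in each of the following cases:
\begin{enumerate}
\item[$\bullet$] $n\leq7$;
\item[$\bullet$] $n\leq9$ and $C_A$ is irrational;
\item[$\bullet$] no eigenvalue of $A$ is a root of unity of even order.
\end{enumerate}
By contrast, for every $n\geq8$ there are rank one cusps which are bi-Lipschitz homeomorphic but not isometric. For every $n\geq10$ they can be taken irrational.
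\end{thmC}

The hardest implication in Theorem B is (v) $\Rightarrow$ (iv). It is the subject of \S\ref{sec:lip}, where we show that topologically conjugate orthogonal representations of an abelian group are bi-Lipschitz conjugate (Theorem \ref{toplip}). Sullivan's approximation theorem takes care of the set where the action is free. The work lies in making the conjugacy Lipschitz across the singular set without raising the dimension. The closest work we know of is the announcement of Rothenberg and Weinberger \cite{RW}, who brought equivariant Lipschitz structures to bear on nonlinear similarity. We have not been able to compare Theorem \ref{toplip} with the full text of \cite{RW}, and our proof makes no use of it.

\section{Preliminaries}\label{sec:p}

\subsection*{Parabolic groups}

We write points of $\HH^n$ as $(x,t)$ with $x\in\RR^{n-1}$ and $t>0$. The hyperbolic distance between points $p,q$ of heights $t_p,t_q$ satisfies
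\begin{equation}\label{dist}
2\sinh\frac{\rho(p,q)}2=\frac{|p-q|}{\sqrt{t_pt_q}}.
\end{equation}
Open hyperbolic balls are denoted by $B(p,r)$.

A {\bit parabolic group} is a non-trivial, discrete, torsion-free group $\Gamma$ of Euclidean isometries of $\RR^{n-1}$, acting on $\HH^n$ by $(x,t)\mapsto(\gamma(x),t)$. Its non-identity elements fix $\infty$ and no other point. By Bieberbach's theory \cite[Chapter 3]{Wo}, $\Gamma$ acts freely and cocompactly on an invariant affine subspace, which gives the normal form \eqref{nf}. The elements that act on $\RR^d$ as translations form a subgroup of finite index. We write them as $\gamma_\lambda$, where the translation vector $\lambda$ runs over a lattice $\Lambda\subset\RR^d$. Putting the commuting matrices $A_{\gamma_\lambda}$ in block diagonal form, we see that $\{\gamma_\lambda:\lambda\in2\Lambda\}$ is similar to one of the groups $\Gamma_\alpha$.

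If $\psi:\Gamma\to\Gamma'$ is an isomorphism of parabolic groups, the ranks agree and $\psi$ is induced on $\RR^d$ by an affine map, again by Bieberbach. After moving the origin of $\RR^d$ for $\Gamma'$, we may take this map to be linear:
\begin{equation}\label{L}
L\circ\bar\gamma=\overline{\psi(\gamma)}\circ L\qquad(\gamma\in\Gamma).
\end{equation}
In particular, $\psi(\gamma_\lambda)$ translates $\RR^d$ by $L\lambda$.

\subsection*{The Margulis region}

By \eqref{dist}, $T_\Gamma=\{(x,t):t>\bb_\Gamma(x)\}$, where
\begin{equation}\label{bf}
\bb_\Gamma(x)=c(\ve)\min_{\gamma\neq\id}|\gamma(x)-x|.
\end{equation}
This function is positive, $\Gamma$-invariant and $2c(\ve)$-Lipschitz. The region $T_\Gamma$ is therefore contractible, and is the universal cover of $C_\Gamma$. We give $C_\Gamma$ the distance inherited from $\HH^n/\Gamma$. The proofs apply equally to its path metric.

\subsection*{Bi-Lipschitz and quasiconformal maps}

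We need three standard facts, which can be found in \cite{DK}. A bi-Lipschitz homeomorphism of $\HH^n$ extends to a quasiconformal homeomorphism of $\partial\HH^n$. A quasiconformal homeomorphism $f$ of $\RR^{n-1}$ satisfies, for some constant $K$,
\begin{equation}\label{qs}
|x-y|=|x-y'|\quad\Longrightarrow\quad|f(x)-f(y)|\leq K|f(x)-f(y')|.
\end{equation}
Finally, a sequence $f_i$ of uniformly quasiconformal homeomorphisms of $\RR^{n-1}$ subconverges locally uniformly to a quasiconformal homeomorphism, provided that $f_i(0)\to0$ and there are points $x_i$ such that $x_i$ and $f_i(x_i)$ both have finite non-zero limits.

We also use the stability of local quasigeodesics \cite[Chapter 3]{CDP}. For each $K$ there is an $R$ such that a path $[0,\infty)\to\HH^n$ which is $K$-bi-Lipschitz on all intervals of length $R$ converges to a point of $\partial\HH^n$, and stays at bounded distance from any geodesic ray landing there.

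\begin{theorem}[Sullivan \cite{Sul}; see {\cite[\S4]{TV}}]\label{sull}
Let $h:M\to M'$ be a homeomorphism between smooth manifolds without boundary of dimension $\neq4$. Fix a distance on $M'$ inducing its topology, and a continuous function $e:M\to(0,\infty)$. Then there is a locally bi-Lipschitz homeomorphism $h_1:M\to M'$ with $\operatorname{dist}(h_1(x),h(x))<e(x)$ for all $x$.
\end{theorem}

\subsection*{Nonlinear similarity}

All representations are real, orthogonal and finite dimensional. Two of them are {\bit topologically} (resp. {\bit bi-Lipschitz}) {\bit conjugate} if there is an equivariant homeomorphism (resp. bi-Lipschitz homeomorphism) between the underlying Euclidean spaces.

\begin{theorem}\label{nls}
\mbox{}
\begin{enumerate}
\item[(i)] Topologically conjugate matrices of finite order in $\mathrm O(m)$ are linearly conjugate if $m\leq5$ \cite{CS2}, or if their order is odd (Hsiang and Pardon \cite{HsP}, and independently Madsen and Rothenberg).
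\item[(ii)] There are matrices of finite order in $\mathrm O(6)$ which are topologically but not linearly conjugate \cite{CSSW}.
\end{enumerate}
\end{theorem}

\section{Asymptotic analysis of the boundary function}\label{sec:aa}

In the spirit of Dani \cite{D}, we compare $\bb_{\Gamma_\alpha}$ with the length of the shortest vector in a moving lattice. Put $N=k+d$. By the definition of the Hermite constant, a lattice of covolume $V$ in $\RR^N$ has a non-zero vector of length at most $\sqrt{\eta_N}\,V^{1/N}$, and for some lattice this bound is exact. For $\Gamma=\Gamma_\alpha$ and $x=(v,z)$,
\begin{equation}\label{disp}
|\gamma_\lambda(x)-x|^2=\sum_{j=1}^k4|v_j|^2\sin^2(\pi\alpha_j\lambda)+|\lambda|^2.
\end{equation}
Given positive numbers $s_1,\dots,s_k$, consider the lattice
$$
\Delta(s_1,\dots,s_k)=\big\{\big(s_1(p_1+\alpha_1\lambda),\dots,s_k(p_k+\alpha_k\lambda),\lambda\big):p\in\ZZ^k,\ \lambda\in\Lambda\big\}
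$$
of covolume $s_1\cdots s_k$. If $s_j\geq2\pi|v_j|$ for all $j$, then \eqref{disp} shows that $|\gamma_\lambda(x)-x|$ is at most the length of any vector in this lattice whose last component is $\lambda$.

\begin{proof}[Proof of Theorem A]
The boundary function can only increase when we pass to a subgroup. The first assertion therefore follows from (i) if $k\geq1$. If $k=0$, then $\Gamma$ contains a pure translation and $\bb_\Gamma$ is bounded. From now on $\Gamma=\Gamma_\alpha$.

(i) Fix $\delta>0$. For $|v|\leq r$ put $s_j=2\pi(|v_j|^2+\delta^2r^2)^{1/2}$. By the inequality of arithmetic and geometric means, $\Delta(s_1,\dots,s_k)$ has a non-zero vector of length at most
$$
\sqrt{\eta_N}\,\big(2\pi r\sqrt{1/k+\delta^2}\big)^{k/N}.
$$
Once $r$ exceeds a threshold depending only on $k,d,\delta$, this is less than $2\pi\delta r\leq\min s_j$, so the vector has $\lambda\neq0$. Its length then bounds $\bb_\Gamma(x)/c(\ve)$. Letting $\delta\to0$ proves the inequality.

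For the case of equality, put $a_s=\operatorname{diag}(s^{d/N}I_k,s^{-k/N}I_d)$ and $u_\alpha(p,\lambda)=(p+\alpha\lambda,\lambda)$, so that
$$
\Delta(s,\dots,s)=s^{k/N}a_su_\alpha(\ZZ^k\times\Lambda).
$$
The flow $a_s$ is ergodic on the space of lattices of covolume $1$ \cite{Mo}. Hence, for almost every $g\in\mathrm{SL}_N(\RR)$, the trajectory $a_sg(\ZZ^k\times\Lambda)$ accumulates everywhere as $s\to\infty$. Almost every $g$ factors as $bu_\alpha$ with $b$ block lower triangular. Since $a_sba_s^{-1}$ converges in $\mathrm{SL}_N(\RR)$, the property of accumulating everywhere depends only on $\alpha$. By Fubini's theorem it holds for almost every $\alpha$.

For such $\alpha$, along some sequence $s\to\infty$ the shortest non-zero vector of $\Delta(s,\dots,s)$ has length $(1+o(1))\sqrt{\eta_N}\,s^{k/N}$. Define $r$ by $s=2\pi r/\sqrt k$. Choose $x$ with $|v_j|=r/\sqrt k$ for all $j$ and $v_*=0$, and let $\gamma_\lambda$ realize the minimum in \eqref{bf}. Since $\bb_\Gamma(x)=o(r)$, all the sines in \eqref{disp} tend to $0$, and
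$$
2|v_j|\,|\sin(\pi\alpha_j\lambda)|=(1+o(1))\,s\,\|\alpha_j\lambda\|.
$$
Thus $\bb_\Gamma(x)/c(\ve)$ is $1+o(1)$ times the length of a non-zero vector in $\Delta(s,\dots,s)$. This gives equality.

(ii) Use \eqref{disp} and $4\|\theta\|\leq2|\sin\pi\theta|\leq2\pi\|\theta\|$, taking all $|v_j|$ equal for the lower bound. We find that $\mm_\Gamma(r)$ is within a constant factor of
$$
\mu(r)=\min_{\lambda\neq0}\ \max\{r\|\alpha\lambda\|,|\lambda|\}.
$$
Suppose $\|\alpha\lambda\|\geq b|\lambda|^{1-\nu}$ for all $\lambda\neq0$. Then either $|\lambda|\geq r^{1/\nu}$ or $r\|\alpha\lambda\|\geq br^{1/\nu}$, so $\mu(r)\geq\min\{1,b\}\,r^{1/\nu}$ (this is the argument of \cite{Mi}). Conversely, suppose $\mu(r)\geq br^{1/\nu}$ for large $r$. Since $\inf\mu>0$, we can decrease $b$ to make this true for all $r>0$. Given $\lambda\neq0$, choose $r$ with $br^{1/\nu}=2|\lambda|$. Then $r\|\alpha\lambda\|\geq2|\lambda|$, that is, $\|\alpha\lambda\|\geq b^\nu(2|\lambda|)^{1-\nu}$.
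\end{proof}

When $k=d=1$ we may simply take $s_1=2\pi r$. As $\eta_2=2/\sqrt3$, the shortest vector has $\lambda\neq0$ as soon as $r>1/(\pi\sqrt3)$. We obtain a bound whose range of validity does not depend on $\alpha$:

\begin{corollary}[Optimal bound in dimension $4$]
For $n=4$, $d=1$ and every $\alpha$,
$$
\mm_{\Gamma_\alpha}(r)\leq c(\ve)\sqrt{4\pi r/\sqrt3}\qquad\text{if }\ r\geq1/5.
$$
\end{corollary}

\section{Lipschitz analysis of the rotational part}\label{sec:lip}

This section is independent of the previous one. Its goal is the following

\begin{theorem}\label{toplip}
Topologically conjugate orthogonal representations of an abelian group are bi-Lipschitz conjugate.
\end{theorem}

The main step is to repair a conjugacy near a subspace $Z$ along which it fails to be Lipschitz. The complement of $Z$ is conformally the product of a sphere and a hyperbolic space. We select a compact piece of the conjugacy and transplant it to every small ball of this hyperbolic space. The transplants do not agree on overlaps, but suitable alternating compositions of them do. The device is related to the familiar way of wrapping a homeomorphism around a circle (compare \cite{Si}).

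\subsection*{Admissible charts}

Let $G$ be a finite cyclic group and $Z=\bigoplus_aZ_a$ an orthogonal sum of irreducible representations of $G$, possibly zero. Give $\HH_Z=Z\times(0,\infty)$ the hyperbolic metric and $E=Z\times\RR$ the Euclidean one. The group acts on both through the first factor. Let $\pi_a$ be the projection to $Z_a$ and write $z_a=\pi_az$. The {\bit support} of a point $q$ in $Z$, $\HH_Z$ or $E$ is the set $\{a:\pi_aq\neq0\}$.

Given $R>0$, call a locally Lipschitz map $\phi$ from an open subset of $\HH_Z$ to $E$ {\bit $\delta$-admissible} if
\begin{enumerate}
\item[(a)] $|\phi|\leq R$;
\item[(b)] at almost every $(z,t)$ there is a $\mu\in[1,8]$ such that $t\,d\phi-\mu I$ has operator norm at most $\delta$;
\item[(c)] for each $a$, we have $\pi_a\phi(z,t)=0$ if $z_a=0$, and otherwise
$$
\langle\pi_a\phi(z,t),\,z_a/|z_a|\rangle\geq\min\{1,|z_a|/t\}.
$$
\end{enumerate}
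By (c), admissible maps preserve supports. For the rest of this section we fix $r=1/20$, and call a ball in $\HH_Z$ {\bit small} if its radius is at most $r$.

\begin{lemma}\label{charts}
For some $R$ and $M$ there are invariant open sets $O_1,\dots,O_M\subset\HH_Z$, equivariant $0$-admissible maps $\chi_i:O_i\to E$, and invariant $(1/r)$-Lipschitz functions $\beta_i:\HH_Z\to[0,1]$ such that, for every small ball $D$,
\begin{enumerate}
\item[(i)] for each $i$, either $D\subset O_i$ or $\beta_i=0$ on $D$;
\item[(ii)] for some $i$, $\beta_i=1$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each $Z_a$ the group acts by $\pm1$ or by plane rotations. We can thus choose $b\geq10$ so that distinct points of any orbit in $\{z\in Z_a:|z|\geq b\}$ are more than $6$ apart. Let $P_a$ be a maximal invariant subset of this region whose points are at least $1$ apart. Every point of the region is within distance $1$ of $P_a$. Cover $Z_a$ by the following open Euclidean balls $B$, each equipped with a translation $\chi_B$:
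$$
\begin{array}{ll}
B=\{|z|<b+2\},&\chi_B(z)=z,\\[1mm]
B=\{|z-p|<3\},\ p\in P_a,\qquad&\chi_B(z)=z-p+5p/|p|.
\end{array}
$$
Every unit ball lies in one of them. On balls of the second kind, the angle between $z$ and $p$ has sine at most $3/10$, so $\langle\chi_B(z),z/|z|\rangle\geq-3+5(0.9)>1$.

A {\bit box} is a set $Q=2^j\big(\prod_aB_a\times(1,8)\big)$, where $j\in\ZZ$ and $B_a$ is one of our balls in $Z_a$. It carries the map
$$
\chi_Q(z,t)=\big((\chi_{B_a}(2^{-j}z_a))_a,\ 2^{-j}t\big).
$$
Since $1<2^{-j}t<8$ on $Q$, this map is $0$-admissible for an $R$ independent of $Q$. The group permutes the boxes together with their maps, and $gQ$ is either equal to $Q$ or disjoint from it. Each box meets a bounded number of others. We can therefore color the orbits of boxes with finitely many colors $1,\dots,M$ so that distinct boxes of the same color are disjoint. Let $O_i$ be the union of the boxes of color $i$, and let $\chi_i=\chi_Q$ on each such box $Q$.

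Given $p=(z,t)$, choose $j$ with $2\leq2^{-j}t<4$. Some box contains the Euclidean ball of radius $2^j>t/4$ about $p$, and hence contains $B(p,4r)$. It follows that the functions
$$
\beta_i(p)=\min\big\{1,\max\{0,\ \rho(p,\HH_Z\sm O_i)/r-2\}\big\}
$$
satisfy (i) and (ii).
\end{proof}

\subsection*{Alternating words}

For a small ball $D$, let $\ff(D)$ be the free group with one generator $[\phi]$ for each locally Lipschitz map $\phi:D\to E$. Restriction to a ball $D'\subset D$ defines a homomorphism $\ff(D)\to\ff(D')$. Each $g\in G$ defines an isomorphism $\ff(D)\to\ff(gD)$ by $[\phi]\mapsto[g\phi g^{-1}]$. An {\bit alternating word} is an expression
$$
[\phi_1][\phi_2]^{-1}[\phi_3]\cdots[\phi_{l-1}]^{-1}[\phi_l]
$$
of odd length $l$, not necessarily reduced.

\begin{lemma}[Compatible words]\label{words}
There are an integer $l_0$ and elements $w_D\in\ff(D)$, one for each small ball $D$, such that
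\begin{enumerate}
\item[(i)] $w_D$ is represented by an alternating word of length at most $l_0$ in $\frac12$-admissible maps;
\item[(ii)] $w_D$ restricts to $w_{D'}$ if $D'\subset D$, and $g\,w_D=w_{gD}$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $N\geq4RM/r$. We define self-maps $\Theta_1,\dots,\Theta_M$ of the set $\ff(D)$. If $D\not\subset O_i$, let $\Theta_i$ be the identity. Suppose $D\subset O_i$. For a Lipschitz function $s:D\to[0,1]$, let $w\mapsto w\langle s\rangle$ be the endomorphism of $\ff(D)$ that sends $[\phi]$ to $[(1-s)\phi+s\chi_i]$. Set
$$
\Theta_i(w)=w\prod_{j=0}^{N-1}\Big(w\Big\langle\frac jN\Big\rangle^{-1}\,w\Big\langle\frac{j+\beta_i}N\Big\rangle\Big),
$$
with $j$ increasing from left to right.

If $\beta_i=0$ on $D$, both definitions give $\Theta_i(w)=w$. By Lemma \ref{charts}(i), $\Theta_i$ therefore commutes with restriction. It also commutes with $G$, since $\chi_i$ is equivariant and $\beta_i$ is invariant. If $\beta_i=1$ on $D$, the product telescopes to $w\langle1\rangle$, so
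\begin{equation}\label{forget}
\Theta_i(w)=[\chi_i]\qquad\text{for every alternating word }w.
\end{equation}

In general, $\Theta_i$ takes an alternating word of length $l$ to one of length at most $(2N+1)l$. Conditions (a) and (c) are preserved by pointwise convex combinations. As for (b), the functions $s$ we use satisfy $|t\,ds|\leq1/(rN)$, and
$$
d\big((1-s)\phi+s\chi_i\big)=(1-s)\,d\phi+s\,d\chi_i+(\chi_i-\phi)\,ds.
$$
Hence, if the letters of $w$ are $\delta$-admissible, those of $\Theta_i(w)$ are $\big(\delta+2R/(rN)\big)$-admissible.

Now pick $i_0$ with $D\subset O_{i_0}$ and put $w_D=\Theta_M\circ\cdots\circ\Theta_1([\chi_{i_0}])$. Then (i) holds with $l_0=(2N+1)^M$. By Lemma \ref{charts}(ii) and \eqref{forget}, one of the $M$ steps has an output independent of its input. Thus $w_D$ does not depend on $i_0$, and (ii) follows.
\end{proof}

Note that a $\frac12$-admissible map on a small ball $D$ is a $K$-bi-Lipschitz embedding $(D,\rho)\to E$, where $K$ is an absolute constant. Indeed, if the center of $D$ has height $t$, then (b) gives $\langle d\phi(\xi),\xi\rangle\geq|\xi|^2/(4t)$ and $|d\phi(\xi)|\leq17|\xi|/t$ almost everywhere. Since $D$ is a Euclidean ball, these bounds can be integrated along almost all segments.

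\subsection*{Removing the singular set}

Let $V,V',W$ be representations of the finite cyclic group $G$, with $V,V'\neq0$. Fix an orthogonal decomposition of $W$ into irreducibles, and call any sum of some of these a {\bit coordinate subspace}. We say that an equivariant homeomorphism $V\oplus W\to V'\oplus W$ is {\bit regular off} a closed set $S\subset W$ if it is the identity on $S$ and locally bi-Lipschitz on the complement of $S$.

\begin{lemma}\label{remove}
Let $Z$ be a coordinate subspace and $\Sigma$ a union of coordinate subspaces, possibly empty. Suppose there is an equivariant homeomorphism $h:V\oplus W\to V'\oplus W$ which is regular off $\Sigma\cup Z$. Then there is one which is regular off $\Sigma$ and fixes the origin.
\end{lemma}

\begin{proof}
Let $X,X'$ be the unit spheres in the orthogonal complements of $Z$ in $V\oplus W$ and $V'\oplus W$. The polar coordinates $(\xi,z,t)\mapsto t\xi+z$ identify the sets $(V\oplus W)\sm Z$ and $(V'\oplus W)\sm Z$ with $X\times\HH_Z$ and $X'\times\HH_Z$. The Euclidean line element is $t$ times that of the product metric. In these coordinates $\Sigma\sm Z$ is a finite union of sets
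\begin{equation}\label{sig}
X_i\times\{q:\text{the support of $q$ is contained in }I_i\},\qquad X_i\subset X\cap X'.
\end{equation}
There is one such set for each subspace in $\Sigma$, and $I_i$ indexes the summands that this subspace shares with $Z$. Let $\tilde\Sigma$ be the union of the sets given by the same formula with $q\in E$. Put $\delta=r/(4l_0)$.

\smallskip
{\it Step 1. Stretching the radius.} We claim that there is a locally bi-Lipschitz homeomorphism $\kappa:(0,\infty)\to\RR$ with the following property. If $\tilde h:X\times E\to X'\times E$ is the map $h$ written in the coordinates $(\xi,z,\kappa(t))$, then
\begin{equation}\label{ctrl}
\tilde h^{\pm1}\text{ change the coordinate }e\in E\text{ by less than }\delta/K\text{ whenever }|e|\leq R.
\end{equation}
This is the usual interlacing of neighborhoods, as in \cite{AH}. Let $0<\tau<\min\{1,\delta/(3K)\}$. The maps $h^{\pm1}$ are continuous and fix $Z$ pointwise. We can thus choose $t_0>t_1>\cdots\to0$ so that, over $|z|\leq R+1$, both maps change $z$ by less than $\tau$ if $t\leq t_0$, and both send points with $t\leq t_{j+1}$ to points with $t<t_j$.

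Suppose $|z|\leq R$ and $t_{j+1}\leq t\leq t_j$, where $j\geq1$. The image under either map then has radial coordinate in $(t_{j+2},t_{j-1})$, the lower bound coming from the inverse map. Any increasing, piecewise linear homeomorphism $\kappa$ with $\kappa(t_j)=R+(1-j)\tau$ satisfies \eqref{ctrl}.

\smallskip
{\it Step 2. Evaluating the words.} Let $\phi$ be $\frac12$-admissible on $B(p,r)$. It is $K$-bi-Lipschitz, and open by invariance of domain. So for $q\in B(p,3r/4)$, the image $\phi(B(q,\delta))$ contains the ball of radius $\delta/K$ about $\phi(q)$. By (a) and \eqref{ctrl}, the maps
$$
h_\phi^{\pm}=(\id\times\phi)^{-1}\circ\tilde h^{\pm1}\circ(\id\times\phi)
$$
are defined over $B(p,3r/4)$ and move the $\HH_Z$-coordinate by less than $\delta$. They are inverse to each other wherever they can be composed. Represent $w_{B(p,r)}$ by a word $[\phi_1][\phi_2]^{-1}\cdots[\phi_l]$ as in Lemma \ref{words}(i), and define
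$$
F_p=h^+_{\phi_1}\circ h^-_{\phi_2}\circ\cdots\circ h^+_{\phi_l}:\ X\times B(p,r/2)\to X'\times\HH_Z.
$$
This makes sense because $l\delta\leq r/4$.

The computation of $F_p(\xi,q)$ takes place over $D=B(q,r/4)$, so it involves only the restrictions of the letters to $D$. Deleting two adjacent, mutually inverse letters of the restricted word does not affect the outcome. Hence $F_p(\xi,q)$ is determined by $(\xi,q)$ and the element of $\ff(D)$ that the restricted word represents. By Lemma \ref{words}(ii) this element is $w_D$, regardless of $p$. The $F_p$ therefore fit together into a continuous map
$$
F:X\times\HH_Z\to X'\times\HH_Z.
$$
The inverse words give a continuous map in the opposite direction. It is the inverse of $F$, as one sees by computing both maps near $(\xi,q)$ with the word of $B(q,r)$. Since $g\,h^\pm_\phi\,g^{-1}=h^\pm_{g\phi g^{-1}}$, Lemma \ref{words}(ii) also shows that $F$ is equivariant.

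The maps $F^{\pm1}$ move the $\HH_Z$-coordinate by less than $r/4$. They thus change $t$ by a factor of at most $2$, and $z$ by at most $t$. It follows that $F$ extends by the identity on $Z$ to an equivariant homeomorphism $V\oplus W\to V'\oplus W$.

\smallskip
{\it Step 3. Regularity.} The map $\tilde h$ is the identity on $\tilde\Sigma$ and locally bi-Lipschitz elsewhere. Admissible maps preserve supports, so by \eqref{sig} a point $(\xi,q)$ lies in $\Sigma$ if and only if $(\xi,\phi(q))$ lies in $\tilde\Sigma$. Hence each $h_\phi^\pm$ is the identity on $\Sigma$, maps the complement of $\Sigma$ into the complement of $\Sigma$, and is locally bi-Lipschitz there. Thus $F$ is regular off $\Sigma\cup Z$.

It remains to examine $F$ near a point $z_0\in Z\sm\Sigma$. The support $J$ of $z_0$ is contained in none of the $I_i$. If we set
$$
Y=\{e\in E:|e|\leq R\ \text{ and }\ |\pi_ae|\geq1\text{ for all }a\in J\},
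$$
then the compact sets $X\times Y$ and $X'\times Y$ miss $\tilde\Sigma$. Consequently $\tilde h^{\pm1}$ are locally Lipschitz near these sets, with a uniform constant. When $p$ is close to $(z_0,0)$ in the Euclidean sense, all points of $B(p,r)$ satisfy $|z_a|\geq t$ for $a\in J$. By (a) and (c), every admissible map on $B(p,r)$ then takes its values in $Y$.

Each letter is $K$-bi-Lipschitz and each word has at most $l_0$ letters. Hence there is a Euclidean ball $\Omega$ about $z_0$ such that $F$ is locally Lipschitz on $\Omega\sm Z$ in the product metrics, with a uniform constant. As $F$ changes $t$ by a bounded factor, the same is true in the Euclidean metrics. A segment with endpoints in $\Omega\sm Z$ meets $Z$ at most once, so by continuity $F$ is Lipschitz on $\Omega$. The same reasoning applies to $F^{-1}$. Thus $F$ is regular off $\Sigma$.
\end{proof}

\begin{lemma}\label{free}
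Suppose the finite cyclic group $G$ acts freely on $V\sm\{0\}$ and $V'\sm\{0\}$. If $V\oplus W$ and $V'\oplus W$ are topologically conjugate, they are bi-Lipschitz conjugate.
\end{lemma}

\begin{proof}
We have $\dim V=\dim V'$, and may assume that $G$ is non-trivial and $V\neq0$. By Theorem \ref{nls}(i) we may also assume $\dim(V\oplus W)\geq6$. Let $S_1,\dots,S_u$ be the fixed spaces of the non-trivial subgroups of $G$. They are coordinate subspaces of $W$, and both actions are free off their union $S$. The given conjugacy $h$ maps each $S_i$ onto itself.

We first make $h$ the identity on $S$, as in \cite{HP}. Let $f_i$ be the equivariant homeomorphism $h|_{S_i}\times\id$ of $V\oplus W=S_i\oplus S_i^\perp$. Then $h\circ f_i^{-1}$ is the identity on $S_i$. If $h$ is already the identity on $S_j=(S_j\cap S_i)\oplus(S_j\cap S_i^\perp)$, so are $f_i$ and $h\circ f_i^{-1}$. We can thus treat the $S_i$ one after another.

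Next, set $e(x)=\frac13\min_{g\neq\id}|g\,h(x)-h(x)|$. This function is continuous and invariant, and vanishes precisely on $S$. Apply Theorem \ref{sull}, with the function $e$, to the map that $h$ induces between the quotients of the complements of $S$. Lift the resulting homeomorphism by sending $x$ to the unique point $h_1(x)$ of the image orbit for which $|h_1(x)-h(x)|<e(x)$. Extended by the identity on $S$, the map $h_1$ is a continuous equivariant bijection, hence a homeomorphism by invariance of domain. It is regular off $S$.

Applying Lemma \ref{remove} $u$ times, we arrive at a locally bi-Lipschitz equivariant homeomorphism $F$ with $F(0)=0$. The maps $x\mapsto jF(x/j)$ and their inverses are uniformly Lipschitz on balls whose radii tend to infinity with $j$. A subsequence converges to the required conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toplip}]
Let $V,V'$ be the two representations. By continuity, we may replace the group by the closure $G$ of its image in $\mathrm O(V)\times\mathrm O(V')$, which is compact and abelian. Let $\mathscr K$ be the finite set of kernels of the irreducible summands of $V$ and $V'$. For $H\in\mathscr K$, let $V_H,V'_H$ be the sums of the summands with kernel $H$.

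Call $\mathscr U\subset\mathscr K$ upward closed if $H\in\mathscr U$ and $H\subset H'\in\mathscr K$ imply $H'\in\mathscr U$. We show by induction on the size of such a set that $V_{\mathscr U}=\bigoplus_{H\in\mathscr U}V_H$ is bi-Lipschitz conjugate to $V'_{\mathscr U}$. The case $\mathscr U=\mathscr K$ is the theorem.

Take a minimal $H\in\mathscr U$, and put $W=\bigoplus_{H'\supsetneq H}V_{H'}$ and $W'=\bigoplus_{H'\supsetneq H}V'_{H'}$. The fixed spaces of $H$ are $V_H\oplus W$ and $V'_H\oplus W'$, so these are topologically conjugate. By induction $W$ is conjugate to $W'$. Hence $V_H\oplus W$ and $V'_H\oplus W$ are topologically conjugate representations of $G/H$, and $\dim V_H=\dim V'_H$.

The group $G/H$ has a faithful irreducible representation, so it is a circle or a finite cyclic group. A circle has only one such real representation, and in that case $V_H$ and $V'_H$ are linearly conjugate. A finite $G/H$ acts freely on $V_H\sm\{0\}$ and $V'_H\sm\{0\}$, and Lemma \ref{free} applies. Either way, $V_H\oplus W$ is bi-Lipschitz conjugate to $V'_H\oplus W$. Since $W$ is a summand of $V_{\mathscr U\sm\{H\}}$, it follows that $V_{\mathscr U}$ is bi-Lipschitz conjugate to $V'_H\oplus V_{\mathscr U\sm\{H\}}$, and so by induction to $V'_{\mathscr U}$.
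\end{proof}

For a single matrix, the $V_H$ with $G/H$ finite add up to the subspace of periodic points, which any conjugacy must respect. We have just seen that the other $V_H$ are determined linearly, a fact which goes back to \cite{KR}. Theorem \ref{nls}(i) then gives the following known statement:

\begin{corollary}\label{lin}
Let $A,A'\in\mathrm O(m)$ be topologically conjugate, and let $P$ be the subspace of periodic points of $A$. If $\dim P\leq5$, or if $A|_P$ has odd order, then $A$ and $A'$ are conjugate in $\mathrm O(m)$.
\end{corollary}

\section{Geometry of Margulis cusps}\label{sec:geo}

\subsection*{Rescaling at the parabolic point}

We extract the rotational part from a cusp by a rescaling argument of the kind used in proofs of Mostow rigidity. For a map $f$ of $\RR^{n-1}$ or of a subset of $\HH^n$, write $f^{(t)}(p)=t^{-1}f(tp)$. As $t\to\infty$, a Euclidean isometry $\gamma$ satisfies $\gamma^{(t)}\to\gamma^\flat$, where $\gamma^\flat$ is its linear part. Let $\tau_a$ be the translation by $(0,a)\in\RR^m\times\RR^d$. In the next two lemmas, $\psi:\Gamma\to\Gamma'$ is an isomorphism of parabolic groups and $L$ is as in \eqref{L}.

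\begin{lemma}\label{rec}
For every $a\in\RR^d$ there are $\lambda(t)\in\Lambda$ such that
$$
\gamma_{\lambda(t)}^{(t)}\to\tau_a\qquad\text{and}\qquad\psi(\gamma_{\lambda(t)})^{(t)}\to\tau_{La}\qquad\text{as }t\to\infty.
$$
\end{lemma}

\begin{proof}
Consider the homomorphism $\theta(\lambda)=(A_{\gamma_\lambda},A'_{\psi(\gamma_\lambda)})$ from $\Lambda$ to the compact group $\mathrm O(m)\times\mathrm O(m)$. Given $\delta>0$, some finite subset of $\Lambda$ has a $\delta$-dense image in $\theta(\Lambda)$. Subtracting a suitable member of this subset from any lattice vector gives a $\lambda$ with $\theta(\lambda)$ within $\delta$ of the identity. Such $\lambda$ can therefore be found within a distance $R(\delta)$ of every point in $\RR^d$. Let $\delta(t)\to0$ so slowly that $R(\delta(t))/t\to0$, and choose $\lambda(t)$ in this way near $ta$. Then $\lambda(t)/t\to a$ and $\theta(\lambda(t))\to\id$, as required.
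\end{proof}

\begin{lemma}\label{desc}
Suppose a quasiconformal homeomorphism $f$ of $\RR^{n-1}$ satisfies
\begin{equation}\label{lim}
f\circ\tau_a=\tau_{La}\circ f,\qquad f\circ\gamma^\flat=\psi(\gamma)^\flat\circ f\qquad(a\in\RR^d,\ \gamma\in\Gamma).
\end{equation}
Then $A$ and $A'\circ\psi$ are bi-Lipschitz conjugate.
\end{lemma}

\begin{proof}
Given $x\neq y$, choose $a$ with $|a|=|x-y|$. Since $|f(\tau_ax)-f(x)|=|La|$, \eqref{qs} gives
$$
K^{-1}|La|\leq|f(x)-f(y)|\leq K|La|.
$$
Thus $f$ is bi-Lipschitz. By the first relation in \eqref{lim}, it maps each plane $\{v\}\times\RR^d$ onto a plane $\{h(v)\}\times\RR^d$. The distance between the planes over $v$ and $v'$ is $|v-v'|$, so $h$ is a bi-Lipschitz homeomorphism of $\RR^m$. The second relation gives $h\circ A_\gamma=A'_{\psi(\gamma)}\circ h$.
\end{proof}

The lift of an embedding of cusps is a priori only locally bi-Lipschitz, and it is not evident that it induces an isomorphism of groups. We deal with both points using a version of a lemma of John \cite{J}.

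\begin{lemma}\label{john}
If $\varphi:B(p,R)\to\HH^n$ is locally $K$-bi-Lipschitz, then its image contains $B(\varphi(p),R/K)$, and it is $K$-bi-Lipschitz on $B(p,R/K^2)$.
\end{lemma}

\begin{proof}
By invariance of domain, $\varphi$ is a local homeomorphism. A geodesic of length $<R/K$ issuing from $\varphi(p)$ lifts to a path issuing from $p$, because its partial lifts have bounded length and stay in a compact subset of $B(p,R)$. These lifts define a continuous right inverse $\sigma$ of $\varphi$ on $B(\varphi(p),R/K)$. Balls being convex, both $\varphi$ and $\sigma$ are $K$-Lipschitz. On $B(p,R/K^2)$ the map $\sigma\circ\varphi$ is defined, and its fixed point set is non-empty, open and closed. It is therefore the identity there.
\end{proof}

Let $p_t=(0,t)\in\HH^n$.

\begin{lemma}\label{lift}
Suppose a map $C_\Gamma\to C_{\Gamma'}$ is injective and locally $K$-bi-Lipschitz. Let $\varphi:T_\Gamma\to T_{\Gamma'}$ be a lift, and $\psi:\Gamma\to\Gamma'$ the homomorphism with $\varphi\circ\gamma=\psi(\gamma)\circ\varphi$. Then
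\begin{enumerate}
\item[(i)] for every $R$ and all large $t$, $\varphi$ is defined and $K$-bi-Lipschitz on $B(p_t,R)$, and $\varphi(T_\Gamma)\supset B(\varphi(p_t),R)$;
\item[(ii)] $\psi$ is an isomorphism;
\item[(iii)] $\rho(\varphi(p_t),p_t)$ stays bounded as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Points of $B(p_t,R)$ have $|v|\leq e^Rt$ and height at least $e^{-R}t$. Since $\mm_\Gamma(r)=o(r)$ by Theorem A, this ball lies in $T_\Gamma$ for large $t$. As $R$ is arbitrary, (i) follows from Lemma \ref{john}.

(ii) Let $\gamma\neq\id$. Then $0<\rho(\gamma p_t,p_t)\to0$, so by (i),
\begin{equation}\label{small}
0<\rho\big(\psi(\gamma)\varphi(p_t),\varphi(p_t)\big)\to0.
\end{equation}
In particular $\psi$ is injective. By (i) and the stability of local quasigeodesics, $\varphi(p_t)$ converges to a point of $\partial\HH^n$. This point is fixed by $\psi(\gamma)$ because of \eqref{small}, so it is $\infty$. By stability again, there are a constant $D$ and heights $s=s(t)\to\infty$ such that, for large $t$,
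\begin{equation}\label{track}
\rho(\varphi(p_t),p_s)\leq D.
\end{equation}
Now take $\gamma'\in\Gamma'$. By \eqref{track}, it moves $\varphi(p_t)$ a bounded distance. By (i), for large $t$ we have $\gamma'\varphi(p_t)=\varphi(q)$ with $q\in T_\Gamma$. Injectivity of the map of cusps gives $q=\gamma p_t$ for some $\gamma\in\Gamma$. As $\Gamma'$ acts freely, $\gamma'=\psi(\gamma)$.

(iii) We can now move the origin so that \eqref{L} holds, which affects only the constant in \eqref{track}. By \eqref{dist},
$$
2\sinh\frac{\rho(\gamma_\lambda p_t,p_t)}2=\frac{|\lambda|}t,\qquad 2\sinh\frac{\rho(\psi(\gamma_\lambda)p_s,p_s)}2=\frac{|L\lambda|}s.
$$
Put $b=K(2D+1)$. For large $t$ we can choose $\lambda\in\Lambda$ so that the first distance lies in $[b,b+1]$. By (i) and \eqref{track}, the second lies in $[1,K(b+1)+2D]$. Thus $|\lambda|/t$ and $|L\lambda|/s$ are bounded away from $0$ and $\infty$. The same is then true of $s/t$, which proves (iii).
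\end{proof}

\subsection*{Bi-Lipschitz classification of Margulis cusps}

\begin{proof}[Proof of Theorem B]
(i) $\Rightarrow$ (iv). Take $\varphi$ and $\psi$ as in Lemma \ref{lift}. The maps $\varphi^{(t)}$ are $K$-bi-Lipschitz on balls about $p_1$ which exhaust $\HH^n$, and they move $p_1$ a bounded distance. Along some sequence $t\to\infty$ they converge locally uniformly to a bi-Lipschitz embedding $\Phi:\HH^n\to\HH^n$. Its image is open and closed, so $\Phi$ is a homeomorphism. Pass to the limit in
$$
\varphi^{(t)}\circ\gamma^{(t)}=\psi(\gamma)^{(t)}\circ\varphi^{(t)},
$$
first with $\gamma=\gamma_{\lambda(t)}$ from Lemma \ref{rec} and then with $\gamma$ fixed. This shows that $\Phi$ satisfies \eqref{lim}. So does its quasiconformal boundary map, which in particular fixes $\infty$. Lemma \ref{desc} gives (iv).

(iii) $\Rightarrow$ (iv). The conjugacy $f$ fixes $\infty$ and induces an isomorphism $\psi$. The maps $f^{(t)}$ are uniformly quasiconformal, and $f^{(t)}(0)\to0$. Take $a\neq0$ and $\lambda(t)$ as in Lemma \ref{rec}. The points $\gamma_{\lambda(t)}^{(t)}(0)$ tend to $(0,a)$, and their images under $f^{(t)}$ tend to $(0,La)$. Hence $f^{(t)}$ subconverges to a quasiconformal homeomorphism. As before, the limit satisfies \eqref{lim} and Lemma \ref{desc} applies.

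(iv) $\Rightarrow$ (iii) and (ii). Let $h$ be the given conjugacy. By \eqref{L}, $f(v,z)=(h(v),Lz)$ is a bi-Lipschitz conjugacy between $\Gamma$ and $\Gamma'$ on $\RR^{n-1}$, which proves (iii). We adjust heights as in \cite[\S5]{EZ1}, setting
$$
\varphi(x,t)=\big(f(x),\ t-\bb_\Gamma(x)+\bb_{\Gamma'}(f(x))\big).
$$
This is an equivariant homeomorphism $T_\Gamma\to T_{\Gamma'}$. It is bi-Lipschitz in the Euclidean metric, since the boundary functions are Lipschitz. By \eqref{bf}, the ratio $\bb_{\Gamma'}(f(x))/\bb_\Gamma(x)$ is bounded away from $0$ and $\infty$, so $\varphi$ changes the heights of points in $T_\Gamma$ by a bounded factor. By \eqref{dist} and the concavity of $\sinh^{-1}$ on $[0,\infty)$, $\varphi$ is bi-Lipschitz for $\rho$. It descends to the homeomorphism required in (ii).

The implications (ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (v) are trivial, and (v) $\Rightarrow$ (iv) for abelian $\Gamma$ is Theorem \ref{toplip}. For the last assertion, an isomorphism of rank one groups sends $g_A$ to $g_{A'}^{\pm1}$, and every orthogonal matrix is conjugate to its inverse.
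\end{proof}

\subsection*{The range of rigidity}

\begin{proof}[Proof of Theorem C]
By Theorem B, the matrices $A,A'\in\mathrm O(n-2)$ are topologically conjugate. Let $P$ be the subspace of periodic points of $A$. It has dimension at most $n-2$, and at most $n-4$ if $A$ has infinite order. Thus $\dim P\leq5$ in the first two cases, while $A|_P$ has odd order in the third. By Corollary \ref{lin}, $A$ and $A'$ are conjugate in $\mathrm O(n-2)$, so the cusps are isometric.

For the examples, take $A_0,A_0'\in\mathrm O(6)$ as in Theorem \ref{nls}(ii) and any $Q\in\mathrm O(n-8)$. If $n\geq10$, we can choose $Q$ of infinite order. The matrices $A=A_0\oplus Q$ and $A'=A_0'\oplus Q$ are topologically conjugate, so $C_A$ and $C_{A'}$ are bi-Lipschitz homeomorphic by Theorem B. An isometry between them would lift to the restriction of an isometry of $\HH^n$ conjugating $g_A$ to $g_{A'}^{\pm1}$. This isometry would fix $\infty$, and so be a Euclidean similarity. Then $A\oplus1$ and $A'\oplus1$ would have the same eigenvalues with multiplicity, and so would $A_0$ and $A_0'$. This contradicts their choice.
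\end{proof}

In higher rank the flat structure of $\RR^d/\Gamma$ can be deformed, and rigidity takes the following form:

\begin{corollary}
Suppose $\Gamma$ has rank $d\geq n-6$. Then $C_\Gamma$ has a bi-Lipschitz embedding in $C_{\Gamma'}$ if and only if $\Gamma$ and $\Gamma'$ are conjugate by an affine map of $\RR^{n-1}$.
\end{corollary}

\begin{proof}
Affine maps are quasiconformal, so the condition is sufficient by Theorem B. Conversely, let $\psi$ be as in Theorem B(iv). Since $m\leq5$, Corollary \ref{lin} shows that $A_\gamma$ and $A'_{\psi(\gamma)}$ have the same trace for every $\gamma$. Orthogonal representations with equal characters are conjugate by a linear map $h$, and $(v,z)\mapsto(h(v),Lz)$ conjugates $\Gamma$ to $\Gamma'$.
\end{proof}

\begin{remark}
Topologically conjugate orthogonal matrices have the same determinant. Choosing $Q$ with $\det Q=\det A_0$ therefore makes the examples in Theorem C orientable when $n\geq9$, and orientable and irrational when $n\geq11$. We have not decided whether orientable examples exist in the borderline dimensions $8$ and $10$, nor whether (v) implies (iv) in Theorem B for non-abelian groups.
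\end{remark}

\end{document}
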